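\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Mk}{\mathbb M_\kappa}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Sectional curvature and the volume of a union of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kneser--Poulsen inequality between a complete Riemannian manifold of dimension $n\ge3$, with sectional curvature at least $\kappa$, and its model space. A union of four balls in the manifold has at most the volume of any union of four model balls with the same radii whose centers are pairwise at least as far apart. For $\kappa=0$ the same holds for $n+3$ balls, provided that the centers embed isometrically in a Euclidean space. This extends the theorems of Gromov and of Bezdek and Connelly to variable curvature. A lower bound on the Ricci curvature is not enough: the inequality fails for three balls on every Ricci-flat manifold which is not flat.
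\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background}
Let $M$ be a smooth complete connected Riemannian manifold of dimension $n\ge2$ without boundary. Let $\Mk^n$ be the simply connected space form of curvature $\kappa$, where by scaling we take $\kappa\in\{-1,0,1\}$. Fix radii $r_1,\dots,r_N>0$, and for a configuration $x=(x_1,\dots,x_N)$ of points of $M$ put
\[
V_M(x):=\vol\Big(\bigcup_{i=1}^N B(x_i,r_i)\Big).
\]
When $M=\Mk^n$ we write $V_\kappa$ instead. Given two configurations, possibly in different spaces, we call $x$ a \emph{contraction} of $\tilde x$, and write $x\preceq\tilde x$, if
\[
d(x_i,x_j)\le d(\tilde x_i,\tilde x_j)\qquad\text{for all } i,j.
\]

Poulsen \cite{Poulsen} and Kneser \cite{Kneser} conjectured that in $\R^n$ a contraction cannot increase the volume of the union. Gromov \cite{Gromov} proved the corresponding statement for intersections of at most $n+1$ balls, and Capoyleas and Pach \cite{CP} treated unions of as many balls. Csik\'os \cite{Csikos} settled the case of continuous contractions in all three model spaces. Bezdek and Connelly \cite{BC} proved the conjecture in the plane, and for $n+3$ balls in $\R^n$.

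A second line of work compares $M$ with $\Mk^n$. For one ball this is Bishop's inequality, and the comparison theorems of Grove and Petersen \cite{GP} cover two balls.

\begin{thm}[Bishop, \cite{GP,Gromov,CP,BC}]\label{thm:known}
Let $x$ and $\tilde x$ be configurations in $M$ and $\Mk^n$ with $x\preceq\tilde x$. Then
\begin{equation}\label{eq:main}
V_M(x)\le V_\kappa(\tilde x)
\end{equation}
in each of the following cases.
\begin{enumerate}[(i)]
\item $\sec_M\ge\kappa$ and $N\le2$.
\item $M=\R^n$, $\kappa=0$ and $N\le n+3$.
\end{enumerate}
\end{thm}

One should not expect a Kneser--Poulsen theory inside a single manifold of variable curvature. Indeed, monotonicity of the volume of intersections of three balls already forces the curvature to be constant \cite{CK}. The two parts of Theorem \ref{thm:known} suggest a different question.
\begin{center}
\emph{Does \eqref{eq:main} hold for more than two balls whenever $\sec_M\ge\kappa$?}
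\end{center}
A positive answer for all $N$ would contain the Kneser--Poulsen conjecture in the three model geometries. We are not aware of an earlier result of this form for $N\ge3$. We answer the question for $N\le4$, and for larger $N$ under an additional assumption on the centers. The general case $N\ge5$ is not settled here.

\subsection{Four balls}
Our first main result assumes nothing about the centers or the radii.

\begin{thm}[Four-ball comparison]\label{thm:four}
Let $n\ge3$, $\sec_M\ge\kappa$ and $N\le4$. If $x$ and $\tilde x$ are configurations in $M$ and $\Mk^n$ with $x\preceq\tilde x$, then $V_M(x)\le V_\kappa(\tilde x)$.
\end{thm}

Taking $M=\mathbb M_{-1}^n$ gives the Kneser--Poulsen inequality for four balls in hyperbolic space.

Four is the first number of points for which $x$ need not have an isometric copy in any model space. For example, four equally spaced points on a great circle of the sphere do not embed in a Euclidean space. There is then no motion in a model space between the distances of $\tilde x$ and those of $x$. We replace $x$ by a planar quadrilateral with the same sides and with diagonals that are no longer. The quadrilateral depends on the radii, and is chosen so that a shortened diagonal never joins adjacent cells of a weighted Voronoi diagram.

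\subsection{Many balls}
\begin{definition}
A configuration is \emph{realizable} if it is isometric to a configuration in $\Mk^m$ for some $m$. One can then take $m=N-1$.
\end{definition}

\begin{thm}\label{thm:simplex}
Let $\sec_M\ge\kappa$ and $N\le n+1$. Suppose that the configuration $x$ in $M$ is isometric to a configuration $z$ in $\Mk^n$. Then $V_M(x)\le V_\kappa(z)$. Moreover, \eqref{eq:main} holds for every $\tilde x\succeq x$ if $\kappa\ge0$. If $\kappa=-1$, it holds whenever each of $z$ and $\tilde x$ lies on a sphere or a horosphere.
\end{thm}

In nonnegative curvature we can add two more balls. The next theorem contains part (ii) of Theorem \ref{thm:known}, and extends Theorem \ref{thm:four} to surfaces when $\kappa=0$.

\begin{thm}\label{thm:nonneg}
Let $n\ge2$ and $\sec_M\ge0$, and let $x\preceq\tilde x$ be configurations in $M$ and $\R^n$. Suppose that $N\le4$, or that $N\le n+3$ and $x$ is realizable. Then $V_M(x)\le V_0(\tilde x)$.
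\end{thm}

For Gaussian averages over the radii, the number of centers is unrestricted.

\begin{cor}\label{cor:gauss}
Let $\sec_M\ge0$, and let $x\preceq\tilde x$ be configurations of any finite size in $M$ and $\R^n$, with $x$ realizable. Then, for all $w_1,\dots,w_N>0$,
\[
\int_M\max_i\, w_ie^{-d(y,x_i)^2/2}\dd\vol(y)\le\int_{\R^n}\max_i\, w_ie^{-|y-\tilde x_i|^2/2}\dd y .
\]
\end{cor}

For $M=\R^n$ this is a Gaussian comparison inequality of Slepian's type \cite{Slepian}. See \cite{AL} for entropic forms of the Euclidean Kneser--Poulsen inequality.

\begin{exmpl}[Almost equilateral centers]
Let $\kappa=0$, and suppose that $d(x_i,x_j)^2=\ell^2(1+e_{ij})$ with $|e_{ij}|\le1/(N-1)$ for $i\ne j$. If $\sum c_i=0$, then
\[
\sum_{i,j}c_ic_j\,d(x_i,x_j)^2=\ell^2\Big(-|c|^2+\sum_{i\ne j}c_ic_je_{ij}\Big)\le0 .
\]
By Schoenberg's criterion $x$ is realizable. Here $\ell$ may be much larger than the injectivity radius, and the balls may have nontrivial topology.
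\end{exmpl}

\subsection{Sectional versus Ricci curvature}
Bishop's inequality needs only the trace of the curvature tensor. This is no longer so for three balls.

\begin{thm}\label{thm:ricci}
Suppose that $M$ is Ricci-flat and not flat. Then there are triples $x\preceq\tilde x$ in $M$ and $\R^n$, and equal radii, for which $V_M(x)>V_0(\tilde x)$.
\end{thm}

\subsection*{Organization of paper}
Section \ref{sec:cells} compares unions of balls cell by cell and proves Theorem \ref{thm:simplex}. Section \ref{sec:four} proves Theorem \ref{thm:four}. Theorem \ref{thm:nonneg} and Corollary \ref{cor:gauss} are proved in Section \ref{sec:nonneg}, and Theorem \ref{thm:ricci} in Section \ref{sec:ricci}.

\section{Sectional curvature and Voronoi cells}\label{sec:cells}
Section \ref{sub:prelim} collects the standard facts that we use. Section \ref{sub:cells} turns a comparison of Gram matrices into a comparison of volumes, and Section \ref{sub:main} proves Theorem \ref{thm:simplex}.

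If $\kappa=1$ we assume that all $r_i<\pi$, since otherwise the model balls cover the sphere up to a null set and Bishop's inequality applies. Metric spheres are null sets, so $V_M$ is continuous in the centers and the radii.

\subsection{Preliminaries}\label{sub:prelim}
\subsubsection{Model spaces}
For $\kappa=1,0,-1$ respectively, put
\[
\sn t=\sin t,\ \ t,\ \ \sinh t,\qquad\qquad \md t=1-\cos t,\ \ t^2/2,\ \ \cosh t-1 .
\]
We regard $\Mk^n\subset\R^{n+1}$ as the unit sphere, the hyperplane $\{1\}\times\R^n$, or the upper sheet of the hyperboloid.

Let $z$ be a configuration in $\Mk^n$ with distances $d_{ij}$, and set $m_{ij}=\md d_{ij}$. Let $u_j$ be the tangent vector at $z_1$ of length $\sn d_{1j}$ pointing to $z_j$. Then $z_j\equiv u_j$ modulo $\R z_1$, and the law of cosines reads
\begin{equation}\label{eq:cos}
\langle u_j,u_l\rangle=G_{jl}:=m_{1j}+m_{1l}-\kappa\, m_{1j}m_{1l}-m_{jl},\qquad j,l\ge2 .
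\end{equation}
Conversely, positive distances $d_{ij}$, smaller than $\pi$ if $\kappa=1$, are realizable when the matrix $G$ is positive semidefinite: take the $u_j$ to be the columns of $G^{1/2}$. The matrix $G$ is positive definite exactly when the vectors $z_i$ are linearly independent. An analytic family of distances with $G$ positive definite is therefore realized by an analytic motion in $\Mk^{N-1}$.

\subsubsection{Comparison geometry}
We refer to \cite{Petersen} for this paragraph. Suppose that $\sec_M\ge\kappa$, and let $x$ be a configuration in $M$. Choose minimizing geodesics from $x_1$ to the other points, and define $u_j\in T_{x_1}M$ and $G$ as above. Toponogov's hinge comparison states that
\begin{equation}\label{eq:top}
\langle u_j,u_l\rangle\le G_{jl}.
\end{equation}
If $\kappa=1$, every triangle in $M$ has perimeter at most $2\pi$. By Bishop's inequality, the volume element in polar coordinates is at most $(\sn t)^{n-1}\dd t\dd\sigma(\theta)$ before the cut locus, where $\sigma$ is the surface measure on $S^{n-1}$.

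\subsubsection{Continuous contractions}
\begin{thm}[Csik\'os \cite{Csikos}]\label{thm:csikos}
Let $z(t)$ be an analytic motion of distinct points in $\Mk^n$ along which all distances are nonincreasing. Then $V_\kappa(z(t))$ is nonincreasing.
\end{thm}

For $\kappa\ge0$ the next lemma is the known result for $n+1$ balls, and the interpolation in its proof goes back to \cite{Gromov}.

\begin{lem}\label{lem:model}
Let $z\preceq\tilde x$ be configurations of $N\le n+1$ points in $\Mk^n$. If $\kappa=-1$, assume that each of them lies on a sphere or a horosphere. Then $V_\kappa(z)\le V_\kappa(\tilde x)$.
\end{lem}

\begin{proof}
Let $m_{ij}$ and $\tilde m_{ij}$ belong to $z$ and $\tilde x$. For $\epsilon\in(0,1)$ and $i\ne j$ put
\begin{equation}\label{eq:interp}
m_{ij}(t)=(1-\epsilon)\big[(1-t)\tilde m_{ij}+t\,m_{ij}\big]+\epsilon,\qquad 0\le t\le1,
\end{equation}
and put $m_{ii}(t)=0$. We claim that these values come from linearly independent points.

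If $\kappa=1$, the matrix $(1-m_{ij}(t))$ is a positive semidefinite matrix plus $\epsilon\,\mathrm{Id}$. If $\kappa=0$, the matrix $(2m_{ij}(t))$ is a sum of matrices of squared Euclidean distances, one of which belongs to a regular simplex. So it belongs to affinely independent points $p_i$.

If $\kappa=-1$, then $2m_{ij}$ is the Lorentz square of $z_i-z_j$. These differences lie in a hyperplane on which the Lorentz form is positive semidefinite, and the same is true for $\tilde x$. Hence again $2m_{ij}(t)=|p_i-p_j|^2$ with affinely independent $p_i$. The points $(1+|p_i|^2/2,\ |p_i|^2/2,\ p_i)$ of the hyperboloid are linearly independent and have the required distances.

Thus \eqref{eq:interp} is realized by an analytic contracting motion in $\Mk^{N-1}\subset\Mk^n$. Apply Theorem \ref{thm:csikos} and let $\epsilon\to0$.
\end{proof}

\begin{lem}[Gromov \cite{Gromov}]\label{lem:caps}
Let $k\le n$. Let $u_1,\dots,u_k$ and $u_1',\dots,u_k'$ in $\R^n$ satisfy $|u_j|=|u_j'|$ and $\langle u_j,u_l\rangle\le\langle u_j',u_l'\rangle$. Then, for all real $a_1,\dots,a_k$,
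\[
\sigma\{\theta:\langle\theta,u_j\rangle\le a_j\text{ for all }j\}\le\sigma\{\theta:\langle\theta,u_j'\rangle\le a_j\text{ for all }j\}.
\]
\end{lem}

\begin{proof}
The complements of the two sets are unions of caps with the same radii, and the primed centers are a contraction of the unprimed ones. Apply Lemma \ref{lem:model} in $S^{n-1}$. When $n=2$ the claim concerns at most two arcs of a circle and is clear.
\end{proof}

\subsection{Comparison of cells}\label{sub:cells}
The next lemma combines the estimate in polar coordinates of Grove and Petersen \cite{GP} with Lemma \ref{lem:caps}.

\begin{lem}\label{lem:cell}
Suppose that $\sec_M\ge\kappa$ and $k\le n+1$. Let $x$ and $z$ be configurations of $k$ points in $M$ and $\Mk^n$ such that $z\preceq x$ and $d(z_1,z_j)=d(x_1,x_j)$ for all $j$. Then, for all continuous functions $f_2,\dots,f_k$, the volume of
\[
C=\big\{y\in B(x_1,r_1):\ \md d(y,x_j)\ge f_j(d(y,x_1))\text{ for }2\le j\le k\big\}
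\]
is at most the volume of the set $C'\subset\Mk^n$ defined in the same way from $z$.
\end{lem}

\begin{proof}
Let $u_j\in T_{x_1}M$ and $u_j'\in T_{z_1}\Mk^n$ be the vectors of Section \ref{sub:prelim}. They have the same lengths. Since $z\preceq x$, equations \eqref{eq:cos} and \eqref{eq:top} give $\langle u_j,u_l\rangle\le\langle u_j',u_l'\rangle$.

Let $y=\exp_{x_1}(t\theta)\in C$, where $t=d(y,x_1)>0$. By \eqref{eq:top} for the points $y$ and $x_j$,
\[
\langle\theta,u_j\rangle\le a_j(t):=\frac{\md t+m_{1j}-\kappa\, m_{1j}\md t-f_j(t)}{\sn t}.
\]
In the model space, \eqref{eq:cos} shows that the inequalities $\langle\theta,u_j'\rangle\le a_j(t)$ describe $C'$ exactly. Bishop's inequality and Lemma \ref{lem:caps} now give
\begin{align*}
\vol C&\le\int_0^{r_1}\sigma\{\langle\theta,u_j\rangle\le a_j(t)\text{ for all }j\}\,(\sn t)^{n-1}\dd t\\
&\le\int_0^{r_1}\sigma\{\langle\theta,u_j'\rangle\le a_j(t)\text{ for all }j\}\,(\sn t)^{n-1}\dd t=\vol C'.\qedhere
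\end{align*}
\end{proof}

Lemma \ref{lem:cell} requires equal distances only between the center of a cell and the points that bound it. To use this freedom, let $z$ be a configuration of distinct points in $\Mk^n$, let $c_1,\dots,c_N>0$, and set
\begin{equation}\label{eq:psi}
\psi_i(y):=c_i\big(\md d(y,z_i)-\md r_i\big),\qquad y\in\Mk^n .
\end{equation}
The functions $\psi_i$ are real analytic and have different minimum points. So the numbers $\psi_i(y)$ are distinct for almost every $y$. Given a graph $\Gamma$ on $\{1,\dots,N\}$, we call a vertex $i$ a \emph{local minimum at $y$} if $\psi_i(y)\le\psi_j(y)$ for every neighbor $j$ of $i$.

\begin{prop}\label{prop:graph}
Suppose that $\sec_M\ge\kappa$, that $x$ is a configuration in $M$, and that
\begin{enumerate}[(i)]
\item every vertex of $\Gamma$ has degree at most $n$;
\item $z\preceq x$, and $d(z_i,z_j)=d(x_i,x_j)$ for every edge $ij$ of $\Gamma$;
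\item at almost every $y\in\Mk^n$ there is only one local minimum.
\end{enumerate}
Then $V_M(x)\le V_\kappa(z)$.
\end{prop}

\begin{proof}
Let $C_i'$ be the set of $y\in B(z_i,r_i)$ at which $i$ is a local minimum. Define $C_i\subset M$ in the same way, with $x$ in place of $z$ in \eqref{eq:psi}. At a point of $\bigcup B(x_i,r_i)$ the smallest of the $N$ functions is negative, so the point lies in the corresponding $C_i$.

By (i) and (ii), Lemma \ref{lem:cell} applies to $x_i$ and its neighbors, and gives $\vol C_i\le\vol C_i'$. By (iii), the sets $C_i'$ are disjoint up to null sets. Hence
\[
V_M(x)\le\sum_i\vol C_i\le\sum_i\vol C_i'\le V_\kappa(z).\qedhere
\]
\end{proof}

\subsection{Main result}\label{sub:main}
\begin{proof}[Proof of Theorem \ref{thm:simplex}]
If two centers coincide we discard the smaller ball, so we may assume that the centers are distinct. Proposition \ref{prop:graph}, with the complete graph and $c_i=1$, gives $V_M(x)\le V_\kappa(z)$. The remaining assertions follow from Lemma \ref{lem:model}.
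\end{proof}

\section{The four-ball comparison}\label{sec:four}
In Section \ref{sub:quad} we replace a nonrealizable quadruple by a planar quadrilateral. In Section \ref{sub:hyp} we remove the extra hypothesis of Lemma \ref{lem:model} for four points. Section \ref{sub:mainfour} combines the two.

\subsection{A family of quadrilaterals}\label{sub:quad}
Call a quadruple $x$ \emph{generic} if all its triangle inequalities are strict and, when $\kappa=1$, all its triangles have perimeter less than $2\pi$. Its comparison triangles in $\Mk^2$ are then nondegenerate. We write $\angle_i(j,l)\in(0,\pi)$ for the comparison angle at $x_i$.

Call a quadruple $z$ in $\Mk^2\subset\R^3$ \emph{convex} if it spans $\R^3$ and
\begin{equation}\label{eq:dep}
c_1z_1+c_3z_3=c_2z_2+c_4z_4
\end{equation}
with all $c_i>0$. The relation is unique up to a factor, so no three points of a convex quadruple are collinear. Put $\varepsilon_1=\varepsilon_3=1$ and $\varepsilon_2=\varepsilon_4=-1$. Any relation \eqref{eq:dep} implies that
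\begin{equation}\label{eq:const}
y\longmapsto\sum_i\varepsilon_ic_i\md d(y,z_i)\quad\text{is constant on }\Mk^n .
\end{equation}
For $\kappa\ne0$ this holds because $1-\kappa\md d(y,z_i)$ is linear in $z_i$. For $\kappa=0$ it follows by expanding the squares.

\begin{lem}\label{lem:family}
Suppose that $\sec_M\ge\kappa$, and let $x$ be a generic quadruple in $M$ which is not realizable. Write $d_{ij}=d(x_i,x_j)$. After relabeling, there is a continuous family of convex quadruples $z(b)\preceq x$, $b\in[b_0,b_1]$, such that
\begin{enumerate}[(i)]
\item the sides $12$, $23$, $34$, $41$ of every $z(b)$ have the same lengths as in $x$;
\item $d(z_1,z_3)=d_{13}$ at $b=b_0$, and $d(z_2,z_4)=d_{24}$ at $b=b_1$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the first quadrilateral.} By \eqref{eq:top}, comparison angles are at most the corresponding angles in $M$. So the three comparison angles at any vertex add up to at most $2\pi$.

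Let $\alpha,\beta,\gamma$ be the angles at $x_1$, and let $s\le\pi$ be half their sum. The principal minors of $G$ of orders one and two are positive, and $G$ is not positive semidefinite, so $\det G<0$. On the other hand, $\det G$ is a positive multiple of
\[
\sin s\,\sin(s-\alpha)\sin(s-\beta)\sin(s-\gamma).
\]
Hence one of the angles exceeds the sum of the other two. We label the points so that
\begin{equation}\label{eq:excess}
\angle_1(2,3)+\angle_1(3,4)<\angle_1(2,4)<\pi .
\end{equation}

Place the comparison triangles $z_1z_2z_3$ and $z_1z_3z_4$ in $\Mk^2$ on opposite sides of their common edge, and put $b_0=d(z_2,z_4)$. By \eqref{eq:excess} we have $b_0<d_{24}$.

We claim that $\delta:=\angle_3(2,1)+\angle_3(1,4)$ is also less than $\pi$. Otherwise the angle at $z_3$ between $z_2$ and $z_4$ would be $2\pi-\delta\ge\angle_3(2,4)$, which gives $b_0\ge d_{24}$.

The four points satisfy a relation \eqref{eq:dep}, unique up to a factor. At $z_1$ the direction to $z_3$ is a positive combination of the directions to $z_2$ and $z_4$. Reducing modulo $\R z_1$ therefore shows that $c_2,c_3,c_4$ are nonzero and have the same sign. The same argument at $z_3$ applies to $c_1,c_2,c_4$. So the quadruple is convex.

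\emph{Step 2: the deformation.} Put $b_1=d_{24}$. The triangles with sides $(d_{12},d_{14},b)$ and $(d_{23},d_{34},b)$ are nondegenerate for $b=b_0$ and for $b=b_1$, hence for all $b$ in between. Place them on opposite sides of a common edge $z_2z_4$ of length $b$. This gives a smooth family $z(b)$ which starts at the quadruple of Step 1 and satisfies (i) and (ii).

Since $z_1$ and $z_3$ lie on opposite sides of the line $z_2z_4$, we can normalize \eqref{eq:dep} by $c_1=1$, and then $c_3>0$. Differentiate \eqref{eq:const} in $y$ at $y=z_j$ in the direction $\dot z_j$, multiply by $\varepsilon_jc_j$, and sum over $j$. This gives $\sum_{i<j}\varepsilon_i\varepsilon_jc_ic_j\dot m_{ij}=0$, the usual stress identity of rigidity theory \cite{Connelly}. As the four sides are fixed, it reduces to
\[
c_1c_3\,\dot m_{13}+c_2c_4\,\dot m_{24}=0 .
\]
Hence $d(z_1,z_3)$ decreases as long as $c_2,c_4>0$.

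Suppose that $c_2$ or $c_4$ vanishes at some first parameter, say $c_2=0$. Reducing \eqref{eq:dep} modulo $\R z_4$ shows that the angle at $z_4$ between $z_1$ and $z_3$ is $\pi$. But $d(z_1,z_3)\le d_{13}$ at that parameter, so this angle is at most $\angle_4(1,3)<\pi$. This contradiction shows that every $z(b)$ is convex and satisfies $z(b)\preceq x$.
\end{proof}

The radii now determine which member of the family we use.

\begin{prop}\label{prop:replace}
Let $n\ge3$ and $\sec_M\ge\kappa$. For every quadruple $x$ in $M$ there is a quadruple $z\preceq x$ in $\Mk^n$ with $V_M(x)\le V_\kappa(z)$.
\end{prop}

\begin{proof}
The assertion passes to limits, since the volumes are continuous and bounded quadruples in $\Mk^n$ are precompact up to isometry. If $\kappa=1$, multiplying the metric by a factor slightly below one preserves the curvature bound and makes all perimeters less than $2\pi$. Almost every pair of points of $M$ is joined by a unique minimizing geodesic, which is a null set. So almost every quadruple has strict triangle inequalities, and we may assume that $x$ is generic.

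If $x$ is realizable, we apply Theorem \ref{thm:simplex}. Otherwise take the family of Lemma \ref{lem:family}, and use the coefficients of \eqref{eq:dep}, with $c_1=1$, as the weights in \eqref{eq:psi}. By \eqref{eq:const},
\begin{equation}\label{eq:K}
\psi_1+\psi_3-\psi_2-\psi_4\equiv K(b),
\end{equation}
where $K$ is a continuous function of $b$ alone.

Let $y$ be a point at which the four values $\psi_i(y)$ are distinct, and let $\Gamma$ contain the cycle $1234$. Adjacent vertices cannot both be local minima at $y$. By \eqref{eq:K}, if $2$ and $4$ are both local minima then $K(b)>0$, and if $1$ and $3$ are both local minima then $K(b)<0$. We choose $b$ and $\Gamma$ as follows.
\begin{itemize}
\item If $K(b_0)\le0$, take $b=b_0$, and the cycle together with the edge $13$.
\item If $K(b_1)\ge0$, take $b=b_1$, and the cycle together with the edge $24$.
\item Otherwise take a zero $b$ of $K$, and the cycle alone.
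\end{itemize}
In each case the degrees are at most three, the edges have the same lengths in $z(b)$ as in $x$, and there is only one local minimum at $y$. Proposition \ref{prop:graph} gives $V_M(x)\le V_\kappa(z(b))$.
\end{proof}

\subsection{Four balls in hyperbolic space}\label{sub:hyp}
The interpolation \eqref{eq:interp} can leave the set of hyperbolic distance matrices, so we argue with an extremal configuration instead.

\begin{lem}\label{lem:hyp}
Let $n\ge3$ and $N\le4$, and let $z\preceq\tilde x$ be configurations in $\mathbb M_{-1}^n$. Then $V_{-1}(z)\le V_{-1}(\tilde x)$.
\end{lem}

\begin{proof}
If $N\le3$, interpolate the distances linearly and add $\epsilon>0$ to each of them. All triangle inequalities become strict, so Theorem \ref{thm:csikos} applies, and we let $\epsilon\to0$. If two points of $z$ coincide, we discard the smaller ball from both configurations. So assume that $z$ consists of four distinct points.

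Among all $w$ with $z\preceq w\preceq\tilde x$ and $V_{-1}(w)\le V_{-1}(\tilde x)$, choose one that minimizes the sum of its distances. Call a pair $ij$ \emph{slack} if $d(w_i,w_j)>d(z_i,z_j)$. It suffices to show that there is no slack pair, so suppose that there is one. By Theorem \ref{thm:csikos} and minimality,
\begin{itemize}
\item[$(*)$] no analytic contracting motion starting at $w$ shortens a slack pair while preserving the lengths of all pairs that are not slack.
\end{itemize}

Let $ij$ be slack, and let $k,l$ be the other two indices. Rotating $w_i$ about the line $w_kw_l$ changes only the distance $ij$. By $(*)$, the four points are coplanar, and $w_i,w_j$ lie in a common closed half-plane bounded by that line.

\emph{Case 1: $w$ is not collinear.} Let $\sum c_iw_i=0$ be the linear relation between the four points. At most one $c_i$ vanishes, because the points are distinct. Applying a linear functional that vanishes at $w_k$ and $w_l$, we see that $c_ic_j\le0$ for every slack pair $ij$.

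Write $[\cdot,\cdot]$ for the Lorentz product, with the sign for which $[p,q]=\cosh d(p,q)$ on the hyperboloid. Consider the future timelike vectors
\[
W=\sum_{c_i>0}c_iw_i=\sum_{c_j<0}|c_j|w_j,\qquad P=\sum_{c_i>0}c_iz_i,\qquad Q=\sum_{c_j<0}|c_j|z_j .
\]
Pairs with $c_ic_j>0$ are not slack, so $[P,P]=[Q,Q]=[W,W]$. Also $[P,Q]\le[W,W]$, with strict inequality if some pair with $c_ic_j<0$ is slack. The reverse Cauchy--Schwarz inequality excludes strict inequality. So every slack pair has $c_ic_j=0$.

We may therefore assume that $c_4=0$ and that all slack pairs contain the index $4$. The points $w_1,w_2,w_3$ lie on a line which misses $w_4$. After an isometry, $z_i=w_i$ for $i\le3$. Let $L$ be the two-dimensional linear span of this line, and let $a_0,a_1$ be the orthogonal projections of $w_4,z_4$ onto $L$. These vectors are future timelike, with $[a_0,a_0]>1$ and $[a_1,a_1]\ge1$. Hence $a_t=(1-t)a_0+ta_1$ satisfies $[a_t,a_t]>1$ for $0\le t<1$.

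For a suitable unit spacelike vector $e\perp L$, the curve
\[
w_4(t)=a_t+\sqrt{[a_t,a_t]-1}\;e
\]
starts at $w_4$ and stays on the hyperboloid. For $i\le3$ it satisfies
\[
[w_i,w_4(t)]=(1-t)[w_i,w_4]+t[z_i,z_4].
\]
This contradicts $(*)$.

\emph{Case 2: $w_1,w_2,w_3,w_4$ lie on a line, in this order.} The pair $14$ is slack, since otherwise the triangle inequality would force all distances in $z$ and $w$ to agree. If $13$ is slack, rotating $w_1$ about $w_2$ shortens only $13$ and $14$, contrary to $(*)$. In the same way $24$ is not slack. Then $12$, $23$, $34$ are not slack either, $z_2$ lies on the segment $z_1z_3$, and $z_3$ lies on the segment $z_2z_4$. So $z_1z_2z_3z_4$ is a geodesic and $14$ is not slack, a contradiction.
\end{proof}

\subsection{Main result}\label{sub:mainfour}
\begin{proof}[Proof of Theorem \ref{thm:four}]
Repeating a ball if necessary, we may assume that $N=4$. Proposition \ref{prop:replace} gives $z\preceq x\preceq\tilde x$ with $V_M(x)\le V_\kappa(z)$. Finally $V_\kappa(z)\le V_\kappa(\tilde x)$, by Lemma \ref{lem:model} if $\kappa\ge0$ and by Lemma \ref{lem:hyp} if $\kappa=-1$.
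\end{proof}

\section{Nonnegative curvature}\label{sec:nonneg}
In this section $\kappa=0$. We follow Bezdek and Connelly \cite{BC} in adding two dimensions.

\subsection{Preliminaries}
Archimedes' theorem states that the projection of a sphere of radius $r$ in $\R^{n+2}$ onto $\R^n$ takes surface measure to $2\pi r$ times Lebesgue measure on the ball. For distinct points $z_1,\dots,z_N$ in $\R^{n+2}$ put
\[
A(z):=\sum_i\frac1{2\pi r_i}\area\Big(\partial B(z_i,r_i)\setminus\bigcup_{j\ne i}B(z_j,r_j)\Big).
\]

\begin{thm}[Bezdek--Connelly \cite{BC}]\label{thm:BC}
The quantity $A$ is nonincreasing along analytic contracting motions in $\R^{n+2}$. If $z$ lies in $\R^n$, then $A(z)$ is the $n$-dimensional volume $V_0(z)$.
\end{thm}

\subsection{Main results}
\begin{proof}[Proof of Theorem \ref{thm:nonneg}]
We may assume that the centers are distinct. Let $z\preceq x$ be a configuration in $\R^{n+2}$. Fix $i$, and let $J$ be a set of at most $n+2$ other indices such that $|z_i-z_j|=d(x_i,x_j)$ for $j\in J$. Put
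\[
C_i=\{y\in B(x_i,r_i):\ d(y,x_i)^2-r_i^2\le d(y,x_j)^2-r_j^2\text{ for }j\in J\}
\]
and $a_j=\frac12\big(d(x_i,x_j)^2+r_i^2-r_j^2\big)$. Let $u_j\in T_{x_i}M=\R^n\subset\R^{n+2}$ be the vectors of Section \ref{sub:prelim}. We use in turn the inequalities of Toponogov and Bishop as in Lemma \ref{lem:cell}, Archimedes' theorem, and Lemma \ref{lem:caps} in $\R^{n+2}$:
\begin{equation}\label{eq:arch}
\begin{split}
\vol C_i&\le\big|\{v\in\R^n:\ |v|<r_i,\ \langle v,u_j\rangle\le a_j\text{ for }j\in J\}\big|\\
&=\frac1{2\pi r_i}\area\{v\in\R^{n+2}:\ |v|=r_i,\ \langle v,u_j\rangle\le a_j\text{ for }j\in J\}\\
&\le\frac1{2\pi r_i}\area\{v\in\R^{n+2}:\ |v|=r_i,\ \langle v,z_j-z_i\rangle\le a_j\text{ for }j\in J\}.
\end{split}
\end{equation}

Suppose that $N\le n+3$ and that $x$ is realizable. Take $z$ isometric to $x$, and let $J$ consist of all $j\ne i$. The last line of \eqref{eq:arch} is then the $i$-th term of $A(z)$, so $V_M(x)\le A(z)$. The interpolation \eqref{eq:interp} is realized in $\R^{n+2}$, and $A$ is continuous on configurations of distinct points. Theorem \ref{thm:BC} therefore gives $A(z)\le A(\tilde x)=V_0(\tilde x)$.

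By Theorem \ref{thm:four}, only the case $n=2$, $N=4$ remains. By the last step, it suffices to find $z\preceq x$ in $\R^4$ with $V_M(x)\le A(z)$. Dilating $\tilde x$ slightly and then perturbing $x$, we may assume that $x$ is generic. We may also assume that it is not realizable.

Choose $z=z(b)\subset\R^2$ and $\Gamma$ as in the proof of Proposition \ref{prop:replace}. Put $p_i(y)=|y-z_i|^2-r_i^2$. Then \eqref{eq:K} reads
\[
c_1p_1+c_3p_3-c_2p_2-c_4p_4\equiv2K(b),
\]
and \eqref{eq:dep} gives $c_1+c_3=c_2+c_4$. So $\max(p_2,p_4)<\min(p_1,p_3)$ forces $K(b)>0$, and the opposite inequality between the two pairs forces $K(b)<0$. Hence $i\mapsto p_i(y)$ also has only one local minimum on $\Gamma$ for almost every $y$.

Apply \eqref{eq:arch} with $J$ the set of neighbors of $i$. By Archimedes' theorem, its last line is the area of the part of $B(z_i,r_i)\subset\R^2$ on which $i$ is a local minimum. Summing over $i$ gives $V_M(x)\le V_0(z)=A(z)$.
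\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
The manifold $M\times\R^N$ has nonnegative sectional curvature. For $s\in\R$, apply Theorem \ref{thm:simplex} to the centers $(x_i,0)$ and $(\tilde x_i,0)$, with radii given by $r_i^2=2(s+\log w_i)$. Balls for which this number is not positive are omitted. Multiply by $e^{-s}$ and integrate over $s$. By Fubini's theorem, the two sides become the two integrals of the corollary, each multiplied by $(2\pi)^{N/2}$.
\end{proof}

\section{Ricci curvature does not suffice}\label{sec:ricci}
We place three centers symmetrically in a plane of negative curvature. The radius is large compared with their distances and small compared with the curvature scale. The exposed part of each sphere is then nearly a wedge, and the average of the curvature over a wedge is not determined by its trace.

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
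Since $M$ is Ricci-flat and not flat, some plane $\Pi\subset T_pM=\R^n$ has curvature $K<0$. Let $k(v,v')=\langle R(v,v')v',v\rangle$ be the unnormalized sectional curvature at $p$. In the coordinates $v\mapsto\exp_p(\epsilon v)$, the metric of $M$ multiplied by $\epsilon^{-2}$ satisfies
\begin{equation}\label{eq:expansion}
d_\epsilon(v,v')^2=|v-v'|^2-\frac{\epsilon^2}3k(v,v')+O(\epsilon^3),\qquad \mathrm d\vol_\epsilon=(1+O(\epsilon^3))\dd v,
\end{equation}
uniformly on compact sets. The second formula uses that the Ricci tensor vanishes.

Let $z_1,z_2,z_3\in\Pi$ be unit vectors at mutual angles $2\pi/3$. For small $\epsilon$, \eqref{eq:expansion} gives
\[
d_\epsilon(z_i,z_j)^2=3+\tfrac14\epsilon^2|K|+O(\epsilon^3)\le3(1+\epsilon^2|K|)^2 .
\]
So the triple $x_i=\exp_p(\epsilon z_i)$ is a contraction of the Euclidean triple $\tilde x_i=\epsilon(1+\epsilon^2|K|)z_i$.

Take all radii equal to $\epsilon r$, where $r>2$ will be chosen below, and let $U=\bigcup B(z_i,r)\subset\R^n$. Translating a ball of radius $r$ by a distance $\delta$ adds volume at most $\omega_{n-1}r^{n-1}\delta$, where $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$. Hence
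\begin{equation}\label{eq:upper}
\epsilon^{-n}V_0(\tilde x)\le|U|+3\omega_{n-1}|K|\,r^{n-1}\epsilon^2 .
\end{equation}

By \eqref{eq:expansion}, the boundary of the $d_\epsilon$-ball of radius $r$ about $z_i$ lies, in the direction $\theta\in S^{n-1}$, at Euclidean distance $r+\frac16\epsilon^2r\,k(\theta,z_i)+O(\epsilon^3)$ from $z_i$. The point $z_i+r\theta$ is outside the other two Euclidean balls exactly when $\theta$ belongs to
\[
W_i(r)=\{\theta:\ 2r\langle\theta,z_i-z_j\rangle+3\ge0\text{ for }j\ne i\}.
\]
The three spheres meet each other in sets of zero area. So, for fixed $r$,
\begin{equation}\label{eq:lower}
\epsilon^{-n}V_M(x)=|U|+\frac{\epsilon^2r^n}6\sum_{i=1}^3\int_{W_i(r)}k(\theta,z_i)\dd\sigma(\theta)+o(\epsilon^2).
\end{equation}

Choose an orthonormal basis with $e_1=z_i$ and $e_2\in\Pi$. As $r\to\infty$, the set $W_i(r)$ decreases to the wedge $W$ on which the argument of $(\theta_1,\theta_2)$ lies in $[-\pi/3,\pi/3]$. The mixed second moments of $W$ vanish by symmetry, and
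\[
\int_W\theta_l^2\dd\sigma=\frac{|S^{n-1}|}{3n}\quad(l\ge3),\qquad
\int_W\theta_2^2\dd\sigma=\frac{|S^{n-1}|}{3n}\Big(1-\frac{3\sqrt3}{4\pi}\Big).
\]
We have $k(e_1,e_1)=0$ and $k(e_2,e_1)=K$, while Ricci-flatness gives $\sum_{l\ge3}k(e_l,e_1)=-K$. Therefore
\[
\int_Wk(\theta,z_i)\dd\sigma=\frac{\sqrt3\,|S^{n-1}|}{4\pi n}\,|K|>0 .
\]
The coefficient of $\epsilon^2$ in \eqref{eq:lower} thus grows like a positive multiple of $r^n$, whereas the one in \eqref{eq:upper} grows like $r^{n-1}$. Choosing first $r$ large and then $\epsilon$ small, we obtain $V_M(x)>V_0(\tilde x)$.
\end{proof}

\end{document}
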